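\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{itemsep=0pt,parsep=0pt}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bA}{\mathbf{A}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Generic Nullity of Generalized Commutators\\ via Cycles with Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Dixon--Pressman formula for the generic nullity of the operator
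\[
L_{\bA}(X)=s_{k+1}(A_1,\dots,A_k,X)
\]
on $n\times n$ matrices, where $s_{k+1}$ is the standard polynomial. The formula is due to Lin, Tang and Zhao for odd $k$, and to Brassil and Reichstein for even $k$. In the smallest dimensions we take the $A_i$ to be the edges of one directed $n$-cycle together with diagonal matrices, so that every graph to be examined has at most four Eulerian circuits. Three linear matrix equations then carry the result to all larger dimensions. The same two steps work for both parities of $k$.
\end{abstract}

\noindent 2020 \textit{Mathematics Subject Classification:} 15A24, 15A54, 05C38

\tableofcontents

\section{Introduction}

Throughout, $K$ is a field of characteristic zero, $\Mat_n(K)$ is the algebra of $n\times n$ matrices over $K$, and $I_n$ is its unit. The standard polynomial
\[
s_m(X_1,\dots,X_m)=\sum_{\sigma\in S_m}\sgn(\sigma)X_{\sigma(1)}\cdots X_{\sigma(m)}
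\]
is multilinear and alternating. Each tuple $\bA=(A_1,\dots,A_k)\in\Mat_n(K)^k$ gives a generalized commutator operator
\[
L_{\bA}:\Mat_n(K)\longrightarrow\Mat_n(K),\qquad X\longmapsto s_{k+1}(A_1,\dots,A_k,X).
\]
Its kernel is the centralizer of $A_1$ when $k=1$, and is all of $\Mat_n(K)$ when $k\ge 2n-1$, by the Amitsur--Levitzki theorem \cite{AL}. For the values of $k$ in between, Dixon and Pressman predicted the following.

\begin{conjecture}[Dixon, Pressman \cite{DP}]\label{conj}
Suppose that $2\le k\le 2n-2$. For a generic $k$-tuple $\bA$ of real $n\times n$ matrices,
\begin{equation}\label{eq:formula}
\dim\ker L_{\bA}=
\begin{cases}
k,&k\text{ even},\\
k+1,&k\text{ odd},\ n\text{ even},\\
k+2,&k\text{ odd},\ n\text{ odd}.
\end{cases}
\end{equation}
\end{conjecture}

They showed that the nullity is never smaller than this. Brassil and Reichstein \cite{BR} established equality for even $k$ by classifying the graphs of certain leading monomials. Lin, Tang and Zhao \cite{LTZ} recently settled the case of odd $k$. Our main purpose is to give a simpler proof of their theorem.

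\begin{theorem}[Lin, Tang, Zhao \cite{LTZ}]\label{thm:main}
Suppose that $k$ is odd and $3\le k\le 2n-3$. Then \eqref{eq:formula} holds for all $\bA$ in a nonempty Zariski-open subset of $\Mat_n(K)^k$.
\end{theorem}

With two more short computations, the argument also covers even $k$. We therefore obtain the whole conjecture without quoting any result of \cite{BR} or \cite{LTZ}.

\begin{theorem}[\cite{BR,LTZ}]\label{thm:complete}
Suppose that $2\le k\le 2n-2$. Then \eqref{eq:formula} holds for all $\bA$ in a nonempty Zariski-open subset of $\Mat_n(K)^k$.
\end{theorem}

Let $\nu(k,n)$ be the least nullity of $L_{\bA}$ over all $\bA\in\Mat_n(K)^k$. For odd $k$, a parity argument reduces Theorem~\ref{thm:main} to the inequality $\nu(k,n)\le k+2$. We prove it in two steps:
\begin{enumerate}[label=\textup{(\roman*)}]
\item The inequality holds for $k=2n-3$, $n\ge4$, and for $k=2n-5$, $n\ge6$.
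\item We have $\nu(k,n+2)\le\nu(k,n)$ and $\nu(k,n+1)\le\nu(k,n)+1$.
\end{enumerate}
For (i), the tuple consists of the $n$ matrix units of a directed cycle and $k-n$ diagonal matrices. The alternating form attached to $L_{\bA}$ then pairs each off-diagonal matrix unit only with its transpose. The reversed edges of the cycle are left unpaired, and one first-order perturbation matches them with each other. This replaces the degree blocks, the construction of $q$-forests and the two analyses of the degree-zero block in \cite[Sections 3 and 4]{LTZ}. For (ii), we border the matrices and read off three linear equations. This step is valid already for $(k,n)=(3,2)$, so $k=3$ needs no computation of its own.

Several ingredients come from earlier work. The translation of standard polynomials into Eulerian paths is Swan's \cite{Swan}. From \cite{LTZ} we take the use of the alternating trace form and the plan of an induction from $n$ to $n+2$. The bordered tuple in Section~\ref{sec:extension} and the choice of its border in Proposition~\ref{prop:extension}(b) are also adapted from \cite[Section 5]{LTZ}; our verification avoids the Schur complement and the appeal to the theorem of \cite{BR} made there. Lemma~\ref{lem:PQ} combines the classical staircase of matrix units with a cyclic grading like the one in \cite{BR}. The main new ingredient is the cycle specialization.

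\section{Preliminaries}

\subsection{The trace form and the lower bound}

We say that a property holds \emph{generically} on an affine space if it holds on a nonempty Zariski-open subset. Since $K$ is infinite, finitely many generic properties hold simultaneously. The rank of a matrix with polynomial entries is generically maximal, so $\dim\ker L_{\bA}=\nu(k,n)$ for generic $\bA$. We write $\bar\bA=(A_1,\dots,A_{k-1})$.

For odd $k$, put
\[
\Omega(X_1,\dots,X_{k+2})=\frac{1}{k+2}\tr s_{k+2}(X_1,\dots,X_{k+2}),\qquad
w_{\bA}(X,Y)=\Omega(\bA,X,Y).
\]
Both forms are alternating. Rotating a product of $k+2$ factors changes neither its trace nor the sign of the permutation. Rotating $Y$ into the last place gives
\[
w_{\bA}(X,Y)=\tr\bigl(L_{\bA}(X)\,Y\bigr).
\]
Hence $\ker L_{\bA}$ is the radical of $w_{\bA}$.

\begin{lemma}\label{lem:lower}
Let $2\le k\le 2n-1$. Then $\nu(k,n)\ge k$. If $k$ is odd, then $\nu(k,n)\ge k+1$ and $\nu(k,n)\equiv n\pmod 2$.
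\end{lemma}

\begin{proof}
Since $k+1\le n^2$, the matrices $I_n,A_1,\dots,A_k$ are generically linearly independent. Each $A_i$ lies in $\ker L_{\bA}$. If $k$ is odd, then so does $I_n$, because $L_{\bA}(I_n)=\sum_{j=0}^k(-1)^js_k(\bA)=0$. In that case $\rank L_{\bA}=\rank w_{\bA}$ is even, so the nullity has the parity of $n^2$.
\end{proof}

\subsection{Eulerian paths on a cycle with loops}

Index rows and columns by $\mathbb Z/n\mathbb Z$, and view the matrix unit $E_{a,b}$ as an edge $a\to b$. A list of matrix units $e_1,\dots,e_m$ is then a directed graph. An \emph{Eulerian path} is an ordering $e_{\sigma(1)},\dots,e_{\sigma(m)}$ with nonzero product, and its sign is $\sgn(\sigma)$. It is an \emph{Eulerian circuit} if it ends where it starts. Thus:
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item The $(a,b)$ entry of $s_m(e_1,\dots,e_m)$ is the sum of the signs of the Eulerian paths from $a$ to $b$.
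\item For odd $k$, the value $\Omega(e_1,\dots,e_{k+2})$ is the sum of the signs of the Eulerian circuits that begin with any one prescribed edge. In particular, it vanishes unless the graph is \emph{balanced}, that is, indegree equals outdegree at each vertex.
\end{enumerate}

For $k\ge n$, a \emph{cycle tuple} is a tuple
\[
\bA=(E_{0,1},E_{1,2},\dots,E_{n-1,0},\,D_1,\dots,D_p),\qquad p=k-n,
\]
in which $D_1,\dots,D_p$ are diagonal. Cycle tuples form an affine space. To show that a polynomial on this space is nonzero, we will take the $D_i$ to be loops $E_{c,c}$ at $p$ distinct vertices, and call the other $n-p$ vertices \emph{bare}. The loops may be placed differently for different polynomials.

For $a\ne b$, the \emph{arc} $[a,b]$ is the path $a\to a+1\to\dots\to b$ with the loops at its interior vertices inserted. Suppose that we add edges to the graph, none of which touches the interior of the arc. Then an Eulerian path starting outside that interior must run through the arc in one piece. An arc with $i$ interior vertices, $f$ of them bare, has $2i+1-f$ edges. So:
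\begin{enumerate}[label=\textup{(E\arabic*)},start=3]
\item An arc has an even number of edges if and only if an odd number of its interior vertices are bare. Such an arc can be moved past other edges without changing the sign of an ordering.
\end{enumerate}

\section{The boundary cases \texorpdfstring{$k=2n-3$ and $k=2n-5$}{k=2n-3 and k=2n-5}}\label{sec:boundary}

In this section either $k=2n-3$ and $n\ge4$, or $k=2n-5$ and $n\ge6$. Thus $p=k-n\ge1$, and $n-p$ is $3$ or $5$, respectively.

\begin{theorem}\label{thm:boundary}
In both cases, $\nu(k,n)\le k+2$.
\end{theorem}

\subsection{Three signed counts}

\begin{lemma}\label{lem:counts}
A generic cycle tuple $\bA$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The form $w_{\bA}$ is nondegenerate on $\mathcal D=\Span\{E_{a,a}\mid 0\le a<n-p-1\}$.
\item If $b-a\ne0,\pm1$, then $w_{\bA}(E_{a,b},E_{b,a})\ne0$, except that this value is zero when $(k,n)=(7,6)$ and $b-a=3$.
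\item If $a,b,c$ are distinct vertices that occur in this order along the cycle, then
\[
\Omega(\bar\bA,E_{a,c},E_{c,b},E_{b,a})\ne0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put the loops at the vertices $n-p,\dots,n-1$. For distinct bare vertices $a$ and $b$, the graph of $(\bA,E_{a,a},E_{b,b})$ is a cycle with loops at distinct vertices. It has one Eulerian circuit up to rotation, so $w_{\bA}(E_{a,a},E_{b,b})=\pm1$. The Gram matrix on $\mathcal D$ has size $2$ or $4$. Its Pfaffian is therefore a sum of one or three signs, and is nonzero.

(b) Both arcs $\alpha=[a,b]$ and $\beta=[b,a]$ have interior vertices. We leave bare the vertex $b$ and an odd number of interior vertices of each arc: one in each if $n-p=3$, and one in one arc and three in the other if $n-p=5$. This is possible unless $n-p=5$ and neither arc has three interior vertices, which is precisely the exceptional case. Let $\ell$ be the loop at $a$, and put $x=E_{a,b}$, $y=E_{b,a}$. The Eulerian circuits beginning with $\ell$ are
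\[
\ell\,\alpha\,\beta\,x\,y,\qquad \ell\,x\,\beta\,\alpha\,y,\qquad \ell\,x\,y\,\alpha\,\beta,\qquad \ell\,\alpha\,y\,x\,\beta .
\]
By (E3), their signs depend only on the order of $x$ and $y$. So the sum of the signs is $\pm(1+1+1-1)\ne0$.

In the exceptional case $p=1$, and by linearity we may assume that $D_1$ is a loop. One of the two arcs then consists of three edges and no loop. Exchanging it with whichever of $x,y$ is parallel to it is a sign-reversing involution on the circuits beginning with $D_1$. So the value is zero.

(c) Put the $p-1\le n-4$ loops of $\bar\bA$ at vertices other than $a,b,c$. Write $\alpha=[a,b]$, $\beta=[b,c]$, $\gamma=[c,a]$ and $x=E_{a,c}$, $y=E_{c,b}$, $z=E_{b,a}$. The Eulerian circuits beginning with $x$ are
\[
x\,y\,z\,\alpha\,\beta\,\gamma,\qquad x\,y\,\beta\,\gamma\,\alpha\,z,\qquad x\,\gamma\,\alpha\,\beta\,y\,z,
\]
and a sum of three signs is nonzero.
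\end{proof}

\subsection{Proof of Theorem \ref{thm:boundary}}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
Fix $\bA$ as in Lemma~\ref{lem:counts}, and assume first that $(k,n)\ne(7,6)$. A cycle with loops is balanced. So by (E2), a unit $E_{a,b}$ with $a\ne b$ is $w_{\bA}$-orthogonal to every matrix unit other than $E_{b,a}$. By parts (a) and (b) of the lemma, $w_{\bA}$ is nondegenerate on
\[
\mathcal F=\mathcal D\oplus\Span\{E_{a,b}\mid b-a\ne0,\pm1\}.
\]
The reversed edges $E_{a+1,a}$ lie in the radical of $w_{\bA}$, since their transposes are members of $\bA$. Put $h=\lfloor n/2\rfloor$ and
\[
\mathcal G=\Span\{E_{a+1,a}\mid 0\le a<2h\},\qquad B=\sum_{i=0}^{h-1}E_{2i,2i+2},\qquad w'(X,Y)=\Omega(\bar\bA,B,X,Y).
\]
Three edges, none of them a loop, form a balanced graph only if they form a directed triangle. The only two reversed edges that complete $E_{2i,2i+2}$ to a triangle are $E_{2i+2,2i+1}$ and $E_{2i+1,2i}$. These $h$ pairs partition the given basis of $\mathcal G$. Thus $(\mathcal G,w')$ is an orthogonal sum of $h$ planes, each nondegenerate by part (c) of the lemma.

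If $(k,n)=(7,6)$, the six units $E_{a,a+3}$ also lie in the radical of $w_{\bA}$. We move them from $\mathcal F$ to $\mathcal G$, and take $B=E_{2,0}+E_{4,2}+E_{0,4}$ instead. For $a=0,2,4$, the pairs of units in $\mathcal G$ that complete $E_{a+2,a}$ to a triangle are
\[
\{E_{a,a+3},\,E_{a+3,a+2}\}\quad\text{and}\quad\{E_{a,a+5},\,E_{a+5,a+2}\}.
\]
These six pairs partition the twelve units spanning $\mathcal G$, and part (c) applies to each triangle. So $w'$ is again nondegenerate on $\mathcal G$.

Now let $\bA(t)=(\bar\bA,\,D_p+tB)$, so that $w_{\bA(t)}=w_{\bA}+tw'$. Let $F$ and $G$ be the Gram matrices of $w_{\bA}$ on $\mathcal F$ and of $w'$ on $\mathcal G$. As $\mathcal G$ lies in the radical of $w_{\bA}$, the Gram determinant of $w_{\bA(t)}$ on $\mathcal F\oplus\mathcal G$ is
\[
\det\begin{pmatrix}F+t*&t*\\ t*&tG\end{pmatrix}
=t^{\dim\mathcal G}\bigl(\det F\det G+O(t)\bigr).
\]
This is a nonzero polynomial. Hence, for some $t\in K$,
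\[
\rank L_{\bA(t)}\ge\dim\mathcal F+\dim\mathcal G=(n-p-1)+n(n-3)+2h\ge n^2-k-2 .\qedhere
\]
\end{proof}

\section{Extending the dimension}\label{sec:extension}

In this section $n\ge2$ and $2\le k\le 2n-1$, with $k$ of either parity. Put
\[
P=s_k(\bA),\qquad Q=s_{k-1}(\bar\bA),\qquad \varepsilon=(-1)^{k-1}.
\]

\begin{lemma}\label{lem:PQ}
For generic $\bA\in\Mat_n(K)^k$, the matrices $P$ and $Q$ are invertible and $M=Q^{-1}P$ is not scalar.
\end{lemma}

\begin{proof}
The conditions are open, so one example suffices. Say that a matrix has degree $j\in\mathbb Z/n\mathbb Z$ if it lies in the span of the units $E_{a,a+j}$. Consider the tuples in which $A_k,A_{k-1},\dots,A_1$ have degrees $1,0,1,0,\dots$ in turn. Then $P$ has degree $r=\lceil k/2\rceil$ and $Q$ has degree $r-1$.

Given a vertex $a$, specialize $A_1,\dots,A_k$ to the successive edges of the walk from $a$ that alternates between loops $E_{c,c}$ and steps $E_{c,c+1}$, and ends with a step. As $k\le2n-1$, this walk returns to a vertex it has left only when $k=2n-1$; it then ends at $a$, which carries no loop. So it is the only Eulerian path from $a$ in its graph, and the same is true once the last edge is removed. By (E1), row $a$ of $P$ and row $a$ of $Q$ are nonzero.

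Hence, for a generic tuple with these degrees, $P$ and $Q$ have no zero row and are invertible monomial matrices. Then $M$ is nonzero of degree $1$, so it is not scalar.
\end{proof}

Fix a tuple $\bA$ as in Lemma~\ref{lem:PQ} with $\dim\ker L_{\bA}=\nu(k,n)$.

\begin{lemma}\label{lem:border}
Let $U$, $V$, $T$ be matrices of sizes $n\times d$, $d\times n$, $d\times d$. Let $\mathcal N$ be the space of triples $(U',V',Z)$ of the same sizes that satisfy
\begin{equation}\label{eq:system}
U'T-MU'=UZ,\qquad TV'-\varepsilon V'M=ZV,\qquad VU'=V'U .
\end{equation}
Then $\nu(k,n+d)\le\nu(k,n)+\dim\mathcal N$.
\end{lemma}

\begin{proof}
For $t\ne0$, define $\tilde\bA\in\Mat_{n+d}(K)^k$ and write a general matrix $Y\in\Mat_{n+d}(K)$ as follows:
\[
\tilde A_i=\begin{pmatrix}A_i&0\\0&0\end{pmatrix}\ (i<k),\qquad
\tilde A_k=\begin{pmatrix}A_k&tU\\ tVQ^{-1}&T\end{pmatrix},\qquad
Y=\begin{pmatrix}X&tU'\\ tV'Q^{-1}&Z\end{pmatrix}.
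\]
A product that ends with some $\tilde A_i$, $i<k$, has zero second block column. A product that begins with one has zero second block row. Hence, with $P_X=s_k(\bar\bA,X)$,
\[
S:=s_k(\tilde\bA)=\begin{pmatrix}P&tQU\\ \varepsilon tV&0\end{pmatrix},\qquad
S':=s_k(\tilde A_1,\dots,\tilde A_{k-1},Y)=\begin{pmatrix}P_X&tQU'\\ \varepsilon tV'&0\end{pmatrix}.
\]
For the same reason, $L_{\tilde\bA}(Y)$ has the same second block column as $SY-S'\tilde A_k$, and the same second block row as $\varepsilon(\tilde A_kS'-YS)$. Its blocks are therefore
\begin{align*}
(1,1):&\quad L_{\bA}(X)+t^2*,\\
(1,2):&\quad t\,\bigl(Q(MU'+UZ-U'T)-P_XU\bigr),\\
(2,1):&\quad t\,\bigl(TV'-\varepsilon V'M-ZV+\varepsilon VQ^{-1}P_X\bigr),\\
(2,2):&\quad \varepsilon t^2\,(VU'-V'U).
\end{align*}
Here $t^2*$ collects the terms that use an off-diagonal block of both $\tilde A_k$ and $Y$.

Divide the last three blocks by $t$, $t$ and $t^2$. We obtain a linear map $\Phi_t$ in $(X,U',V',Z)$ that is polynomial in $t$ and has the same nullity as $L_{\tilde\bA}$ for $t\ne0$. For all but finitely many $t$, this nullity is at most that of $\Phi_0$. Finally, the projection to $X$ maps $\ker\Phi_0$ into $\ker L_{\bA}$, and its kernel is $\mathcal N$.
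\end{proof}

\begin{proposition}\label{prop:extension}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\nu(k,n+1)\le\nu(k,n)+1$.
\item If $k$ is odd, then $\nu(k,n+2)\le\nu(k,n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $d=1$ and let $U$, $V$, $T$ be zero. Since $M$ is invertible, \eqref{eq:system} says that $U'=0$ and $V'=0$. So $\dim\mathcal N=1$.

(b) Here $\varepsilon=1$. Choose distinct $\tau_1,\tau_2\in K$ that are not eigenvalues of $M$, and put $R_j=(\tau_jI_n-M)^{-1}$. As $M$ is not scalar, there is a column vector $u$ such that $u$ and $Mu$ are linearly independent. Then $R_1u$ and $R_2u$ are independent, as one sees on multiplying them by $R_1^{-1}R_2^{-1}$. So there are row vectors $v_1,v_2$ with $v_iR_ju=\delta_{ij}$. Take $d=2$ and
\[
T=\diag(\tau_1,\tau_2),\qquad U=(u,\ u),\qquad V=\begin{pmatrix}v_1\\ v_2\end{pmatrix}.
\]
Write $Z=(z_{ij})$. The first two equations of \eqref{eq:system} determine the columns of $U'$ and the rows of $V'$:
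\[
u_j'=(z_{1j}+z_{2j})R_ju,\qquad v_i'=(z_{i1}v_1+z_{i2}v_2)R_i .
\]
The $(i,j)$ entry of the third equation now reads
\[
\delta_{ij}(z_{1j}+z_{2j})=z_{ii}.
\]
Taking $i\ne j$ gives $z_{11}=z_{22}=0$, and then taking $i=j$ gives $z_{21}=z_{12}=0$. Thus $\mathcal N=0$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $k=2m-1$, so that the range in question is $n\ge m+1$. By Lemma~\ref{lem:lower}, it is enough to show that $\nu(k,n)\le k+2$ in this range.

If $k=3$, let $n_0=2$. Otherwise let $n_0$ be the even one of $m+1$ and $m+2$. We claim that $\nu(k,n_0)\le k+1$. For $k=3$ this holds because $\dim\Mat_2(K)=4$. For $k\ge5$, Theorem~\ref{thm:boundary} gives $\nu(k,n_0)\le k+2$, and $\nu(k,n_0)$ is even by Lemma~\ref{lem:lower}.

Proposition~\ref{prop:extension}(b) now gives $\nu(k,n)\le k+1$ for every even $n\ge n_0$. Part (a) then gives $\nu(k,n)\le k+2$ for every odd $n>n_0$. The only case left is $n=m+1$ with $m\ge4$ even. There $k=2n-3$, and Theorem~\ref{thm:boundary} applies.
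\end{proof}

\section{The case of even \texorpdfstring{$k$}{k}}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:lower}, it remains to show that $\nu(k,n)\le k$ for even $k$ with $2\le k\le 2n-2$. We use induction on $n$.

Suppose first that $k=2n-2$, and let $\bA$ be a cycle tuple. Then $p=n-2$, so there will be two bare vertices. By (E1) and a count of indegrees and outdegrees, $L_{\bA}$ preserves the space of diagonal matrices and each line $KE_{a,b}$ with $a\ne b$.

Leave $0$ and $1$ bare, and add a loop $E_{a,a}$ with $a\in\{0,1\}$. There are two Eulerian paths from $a$, with this loop first or last, and they have the same sign because $k$ is even. There is one Eulerian path from the other bare vertex. So the diagonal block of $L_{\bA}$ has a $2\times2$ minor equal to $\pm4\pm1\ne0$.

For $x=E_{a,b}$ with $b\ne a,a+1$, leave bare the vertex $b$ and one interior vertex of $\alpha=[a,b]$. By (E3), $\alpha$ has an even number of edges and $\beta=[b,a]$ has an odd number. With $\ell$ the loop at $a$, the Eulerian paths from $a$ to $b$ are
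\[
\ell\,\alpha\,\beta\,x,\qquad \alpha\,\beta\,\ell\,x,\qquad \ell\,x\,\beta\,\alpha,\qquad x\,\beta\,\ell\,\alpha .
\]
The last three have sign opposite to the first, so $L_{\bA}(x)=\pm2x$. A generic cycle tuple therefore has $\rank L_{\bA}\ge2+n(n-2)=n^2-k$.

For the inductive step, apply Lemma~\ref{lem:border} with $\varepsilon=-1$, $d=1$, $T=0$, and with $U,V$ chosen so that the scalar $VM^{-1}U$ is nonzero. The first two equations of \eqref{eq:system} give $U'=-ZM^{-1}U$ and $V'=ZVM^{-1}$, where $Z$ is a scalar. The third becomes $2Z\cdot VM^{-1}U=0$. Hence $\mathcal N=0$ and $\nu(k,n+1)\le\nu(k,n)$.
\end{proof}

\begin{remark}
One may define $\Omega$ without division, as $\tr\bigl(s_{k+1}(X_1,\dots,X_{k+1})X_{k+2}\bigr)$. This form is alternating over $\mathbb Z$, hence over every field. The proofs then use only that $K$ is infinite and that $2$, $3$ and $5$ are nonzero in $K$. So Theorem~\ref{thm:complete} also holds over every infinite field of characteristic at least $7$.
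\end{remark}

\begin{thebibliography}{9}

\bibitem{AL}
S.~A. Amitsur and J.~Levitzki,
\emph{Minimal identities for algebras},
Proc. Amer. Math. Soc. \textbf{1} (1950), 449--463.

\bibitem{BR}
M.~Brassil and Z.~Reichstein,
\emph{A graph-theoretic approach to a conjecture of Dixon and Pressman},
arXiv:2010.04679.

\bibitem{DP}
J.~D. Dixon and I.~S. Pressman,
\emph{Generalized commutators in matrix algebras},
Linear and Multilinear Algebra.

\bibitem{LTZ}
C.~Lin, C.~Tang and E.~Zhao,
\emph{Generic nullity of generalized commutators},
arXiv:2609.06339.

\bibitem{Swan}
R.~G. Swan,
\emph{An application of graph theory to algebra},
Proc. Amer. Math. Soc. \textbf{14} (1963), 367--373;
correction, \textbf{21} (1969), 379--380.

\end{thebibliography}

\end{document}
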